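\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage{enumerate,hyperref}
\usepackage[boxruled,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{oq}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of Free Edge Fault Tolerance for Emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An emulator is a sparse graph whose distances approximate those of an input graph.
Bodwin, Dinitz, and Nazari [ITCS 2023] proved that, for fixed odd $k$, a $(2k-1)$-emulator can withstand polynomially many edge faults and still have only $O(n^{1+1/k})$ edges.

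We give a short, self-contained proof of their size bounds, for weighted graphs and any number $f$ of faults.
Where the original proof counts a special class of paths, ours grows sets of nodes.
A single argument yields $O_k(n^{1+1/k} + n^{1+1/(k+2)} f^{k/(k+2)} + fn)$ edges for every odd $k$.
This is their general bound with one term removed, and it includes their sharper bound for $k=3$.
Changing one definition in the proof also gives $O_k(n^{1+1/k} + f^2 n)$ edges for every $k \ge 3$, which answers their question about even $k$.
\end{abstract}

\section{Introduction}

How many edges does it take to approximate the distances of a graph?
A \emph{spanner} must do so using edges of the input, while an \emph{emulator} may join any two nodes.
Throughout, graphs are simple and undirected, and the input $G = (V,E,w)$ has $n$ nodes and nonnegative edge weights.

\begin{definition}[Emulators]
Let $H$ be a graph on $V$, and give each of its edges $xy$ the weight $\dist_G(x,y)$.
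We call $H$ a $t$-emulator of $G$ if $\dist_H(u,v) \le t \cdot \dist_G(u,v)$ for all $u,v \in V$.
\end{definition}

The inequality $\dist_H \ge \dist_G$ holds automatically, by the triangle inequality.
Alth\"ofer, Das, Dobkin, Joseph, and Soares~\cite{ADDJS93} showed that $O(n^{1+1/k})$ edges suffice for stretch $t = 2k-1$, even for spanners.
This is the baseline against which the cost of fault tolerance is measured.

\subsection{Fault-Tolerance Definitions and Previous Results}

Chechik, Langberg, Peleg, and Roditty~\cite{CLPR10} began the study of fault tolerant spanners in general graphs.
Later work~\cite{BDPW18,BP19,BDR22} showed that, under the girth conjecture, protecting a spanner against $f$ faults multiplies the baseline by a power of $f$.
Bodwin, Dinitz, and Nazari~\cite{BDN22,BDN23} introduced a model for emulators in which faults lengthen the emulator's edges instead of deleting them.

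\begin{definition}[EFT Emulators]
For $F \subseteq E$, let $H^F$ be the graph $H$ with each edge $xy$ given the weight $\dist_{G \setminus F}(x,y)$.
We call $H$ an $f$-edge fault tolerant ($f$-EFT) $t$-emulator of $G$ if
$\dist_{H^F}(u,v) \le t \cdot \dist_{G \setminus F}(u,v)$
for all $u,v \in V$ and all $F \subseteq E$ with $|F| \le f$.
\end{definition}

Their main result for edge faults is the following, where $O_k$ hides factors that depend only on $k$.

\begin{theorem}[\cite{BDN23}] \label{thm:bdn}
For odd $k$, every $n$-node graph has an $f$-EFT $(2k-1)$-emulator with
\[
O_k\left(n^{1+\frac1k} + n^{1+\frac{1}{k+2}} f^{\frac{k}{k+2}} + n^{1+\frac{1}{k+1}} f^{\frac12} + fn\right)
\]
edges. For $k=3$, the bound improves to $O(n^{4/3} + n^{6/5} f^{3/5} + fn)$.
\end{theorem}

In particular, $f = O(n^{2/(k(k+1))})$ faults are \emph{free}: they cost only a constant factor over the baseline.
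The proof in~\cite{BDN23} is the only earlier one that we know of.

\subsection{Our Results}

Our main contribution is a simpler proof of Theorem~\ref{thm:bdn}.
It establishes both parts at once, in a slightly stronger form.

\begin{theorem}[Main Result] \label{thm:main}
For odd $k$, every $n$-node graph has an $f$-EFT $(2k-1)$-emulator $H$ with
\[
|E(H)| = O\left(k\, n^{1+\frac1k} + k\, n^{1+\frac{1}{k+2}} f^{\frac{k}{k+2}} + k^2 fn\right).
\]
\end{theorem}

The parity of $k$ enters only in the last step of the proof.
With half a page of further work, which is not needed for Theorem~\ref{thm:main}, we get two bounds that hold for either parity.

\begin{theorem}[All $k \ge 3$] \label{thm:all}
For $k \ge 3$, every $n$-node graph has an $f$-EFT $(2k-1)$-emulator $H$ with
\[
\text{\emph{(a)}}\ \ |E(H)| = O_k\left((f+1)^{\frac1k}\, n^{1+\frac1k} + fn\right)
\qquad \text{and} \qquad
\text{\emph{(b)}}\ \ |E(H)| = O_k\left(n^{1+\frac1k} + f^2 n\right).
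\]
\end{theorem}

By part (b), $O(n^{1/(2k)})$ faults are free for every fixed $k \ge 3$.
Whether a polynomial number of faults is free for any even $k$ was the first open question of~\cite{BDN23}.

\subsection{Open Problems}

The second question of~\cite{BDN23} asks for the largest exponent $c_k$ such that $O(n^{c_k})$ faults are free.
That paper shows $c_k = \Omega(1/k^2)$ for odd $k$, and its lower bound of $\Omega(fn)$ edges gives $c_k \le 1/k$.
Theorem~\ref{thm:all} narrows this gap to a factor of two.

\begin{oq}
Is $c_k = 1/k$ for some $k \ge 3$?
\end{oq}

\section{Technical Overview and Outline} \label{sec:overview}

\subsection{Algorithm}

We keep the greedy algorithm of~\cite{BDN23}.
Each edge $e$ that it accepts comes with a set $F_e$ of at most $f$ faults.
Among walks of earlier edges between the endpoints of $e$, the set $F_e$ hits those of length at most $2k-1$, and it hits those of length at most $k$ twice.
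This is the \emph{double-blocking} property discovered in~\cite{BDN23}, and we reprove it.
What we replace is the much longer argument that this property forces sparsity.

\subsection{Analysis}

The original argument first cleans the graph so that it is nearly regular and no edge is blocked too often.
It then counts $k$-paths that are simple, chain unblocked, and middle-heavy, and it bounds the number of pairs of such paths with the same endpoints.
The last step is the hard one.
The blocking edge can occur at many positions, and the two paths can share a prefix or a suffix.
These cases need their own path-counting lemmas, and the sharper bound for $k=3$ needs a separate proof.

We count nodes instead.
For a parameter $D$, each node $u$ builds a \emph{cluster} of level $i+1$ by merging the level-$i$ clusters of $D$ of its neighbors.
Before a cluster is passed across an edge $e$, we \emph{trim} it: we delete every node that lies in a lower-level cluster of an endpoint of $F_e \cup \{e\}$.
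Lower-level clusters are smaller by a factor of $D$, so this is cheap.
In return, \emph{every} walk that leads through the clusters to a surviving node avoids $F_e$, wherever that walk starts.
We can therefore concatenate these walks freely, without asking whether they are simple or how they intersect.
Three such concatenations make up the proof, for $k = 2r+1$:
\begin{itemize}
\item (Counting) The $D$ sets merged at a node are disjoint, so level-$i$ clusters have about $D^i$ nodes.
\item (Dispersion) Two level-$i$ clusters with different centers share $O(f)^i D^{i-1}$ nodes.
\item (Wrapup) Assign to an edge $e$ the product of the trimmed level-$r$ clusters of its endpoints.
This rectangle meets that of an earlier edge $g$ only if $g \in F_e$.
So the rectangles are large and have small total overlap, and few of them fit in $V \times V$.
\end{itemize}
No cleaning is needed, since each node uses only $D$ edges per level, whatever its degree.

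\paragraph{Related techniques.}
Popova and Tzalik~\cite{PT26} analyze greedy spanners by growing balls and then charging to pairs of nodes, in the style of path buying~\cite{BKMP10}.
Our counting and wrapup steps follow that pattern, and Lemma~\ref{lem:disjoint} is a fault tolerant relative of their neighborhood exchange lemma.
For vertex faults, Parter, Popova, and Tzalik~\cite{PPT26} grow path systems by passing paths across an edge after discarding those hit by its fault set.
Our trimming is similar, but it discards endpoints, and so it controls all the walks to a node at once.
Peeling off extreme edges at each node is a known way to find monotone paths; see, e.g.,~\cite{Mil17}.
From~\cite{BDN23} we also retain the placement of the latest edge in the middle, the bound on common neighbors (Lemma~\ref{lem:codegree}), and the final use of Cauchy--Schwarz.
Examining the latest edge in a family of paths is an idea from~\cite{BDR22,BDN23}.

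\subsection{Outline}

Section~\ref{sec:algorithm} gives the algorithm.
Section~\ref{sec:analysis} proves Theorem~\ref{thm:main} assuming the dispersion lemma, which is proved in Section~\ref{sec:overlap}.
Section~\ref{sec:all} proves Theorem~\ref{thm:all}.
No outside results are used.

From now on $k \ge 3$ and $f \ge 1$ are integers.
This loses nothing: for $k=1$ we may take $H = G$, and the bounds for $f=0$ follow from those for $f=1$.

\section{Algorithm and Double-Blocking} \label{sec:algorithm}

Sort $E$ by nondecreasing weight, breaking ties arbitrarily.
The words \emph{earlier} and \emph{later} refer to this strict order.

\begin{algorithm}[ht]
$H \gets (V, \emptyset)$\;
\ForEach{$e = uv \in E$, from earliest to latest}{
  \If{some $F \subseteq E \setminus \{e\}$ with $|F| \le f$ has $\dist_{H^F}(u,v) > (2k-1)\, w(e)$}{
    add $e$ to $H$, and record one such set $F$ as $F_e$\;
  }
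}
\Return{$H$}\;
\caption{The greedy EFT emulator of~\cite{BDN23}}
\label{alg:greedy}
\end{algorithm}

\begin{lemma}[Correctness] \label{lem:correct}
The output $H$ of Algorithm~\ref{alg:greedy} is an $f$-EFT $(2k-1)$-emulator of $G$.
\end{lemma}
\begin{proof}
Let $|F| \le f$ and $e = uv \in E \setminus F$.
If $e$ was added, then it has weight at most $w(e)$ in $H^F$.
If not, then $\dist_{H^F}(u,v) \le (2k-1)w(e)$ held when $e$ was tested, and adding edges preserves this.
Summing along shortest paths of $G \setminus F$ gives the stretch bound for all pairs.
\end{proof}

Walks may repeat nodes and edges, and a \emph{step} is one traversal of an edge.

\begin{lemma}[Double-Blocking] \label{lem:block}
Let $e = uv \in E(H)$, and let $W$ be a $u \leadsto v$ walk in $H$ whose edges are all earlier than $e$.
\begin{enumerate}[(a)]
\item If $W$ has at most $2k-1$ steps, then at least one of its steps is in $F_e$.
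\item If $W$ has at most $k$ steps, then at least two of its steps are in $F_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The walk $W$ was present when $e$ was tested, so its weight in $H^{F_e}$ exceeds $(2k-1)w(e)$.
A step outside $F_e$ has weight at most $w(e)$, which proves (a).
For (b), suppose that exactly one step $xy$ is in $F_e$.
The other steps, together with $e$, connect $x$ to $y$ in $G \setminus F_e$.
So $xy$ has weight at most $k\,w(e)$ in $H^{F_e}$, and $W$ has weight at most $(k-1)w(e) + k\,w(e)$, a contradiction.
\end{proof}

For $e \in E(H)$, let $S_e$ be the set of endpoints of the edges in $F_e \cup \{e\}$.
Then $|S_e| \le 2f+2 \le 4f$.

\section{Main Size Analysis (assuming dispersion)} \label{sec:analysis}

Let $r = \lfloor k/2 \rfloor$, and let $D \ge 8kf$ be an integer to be chosen at the end.

\subsection{Clusters} \label{sec:clusters}

Starting from $E_0 = E(H)$, we peel off edges in rounds $i = 1, \dots, r$.
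In round $i$, all nodes simultaneously \emph{claim} their $D$ earliest incident edges in $E_{i-1}$, or all of them if there are fewer than $D$.
Let $N_i(v)$ be the set of other endpoints of the edges that $v$ claims in round $i$.
Let $E_i$ be the set of edges of $E_{i-1}$ that nobody claims.
Then $|E(H)| \le |E_r| + rnD$, and for $i \ge 1$:
\begin{equation} \label{eq:claim}
\text{an endpoint of an edge $g \in E_i$ claims exactly $D$ edges in round $i$, all earlier than $g$.}
\end{equation}

\begin{definition}[Clusters] \label{def:cluster}
For $v \in V$, $e \in E(H)$, and $0 \le i \le r$, define the \emph{cluster} $A_i(v)$, the \emph{forbidden set} $Z_i(e)$, and the \emph{trimmed cluster} $A_i^e(v)$ by induction on $i$:
\begin{gather*}
A_0(v) = \{v\}, \qquad A_i(v) = \bigcup_{a \in N_i(v)} A_{i-1}^{va}(a) \quad \text{for } i \ge 1,\\
Z_i(e) = \bigcup_{x \in S_e}\ \bigcup_{0 \le j < i} A_j(x), \qquad A_i^e(v) = A_i(v) \setminus Z_i(e).
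\end{gather*}
\end{definition}

By induction and a geometric sum,
\begin{equation} \label{eq:sizes}
|A_i(v)| \le D^i \qquad \text{and} \qquad |Z_i(e)| \le 8fD^{i-1}.
\end{equation}
Unrolling the definition, each $s \in A_i(v)$ is reached by a walk $v = v_i, v_{i-1}, \dots, v_0 = s$ in which $v_{j-1} \in N_j(v_j)$ and $s \in A_{j-1}^{v_j v_{j-1}}(v_{j-1})$ for all $1 \le j \le i$.
We call any such walk an \emph{$i$-descent} from $v$ to $s$.

\begin{lemma} \label{lem:descent}
Every $i$-descent from $v$ to $s$ has the following properties.
\begin{enumerate}[(a)]
\item Its edges get earlier at each step, and all are earlier than every edge of $E_i$ incident to $v$.
\item It avoids $F_e \cup \{e\}$ for every $e \in E(H)$ with $s \notin Z_i(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:claim}, the edge $v_j v_{j-1}$ is earlier than every edge of $E_j$ incident to $v_j$.
For $j<i$ these include $v_{j+1} v_j$, which gives (a).
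If $v_j v_{j-1} \in F_e \cup \{e\}$, then $v_{j-1} \in S_e$ and so $s \in A_{j-1}(v_{j-1}) \subseteq Z_i(e)$, which gives (b).
\end{proof}

\subsection{Cluster Counting} \label{sec:counting}

\begin{lemma} \label{lem:disjoint}
Let $0 \le i \le (k-1)/2$, and let $e = uv$ and $g = uy$ be edges of $E_i$ with $g$ earlier than $e$.
Then $A_i^e(v) \cap A_i(y) = \emptyset$.
\end{lemma}
\begin{proof}
Suppose that $s$ lies in both sets, so that $s \notin Z_i(e)$.
The edge $g$ and two $i$-descents to $s$ form a walk $u \to y \leadsto s \leadsto v$ with $2i+1 \le k$ steps.
By Lemma~\ref{lem:descent}, its edges are earlier than $e$, and only its first step can be in $F_e$.
This contradicts Lemma~\ref{lem:block}(b).
\end{proof}

\begin{lemma}[Counting Lemma] \label{lem:count}
If $0 \le i \le r$ and $v$ is an endpoint of $e \in E_i$, then
\[ |A_i^e(v)| \ge D^i - 8ifD^{i-1} \ge D^i/2. \]
\end{lemma}
\begin{proof}
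We prove the first inequality by induction, starting from $A_0^e(v) = \{v\}$.
For $i \ge 1$, \eqref{eq:claim} says that $A_i(v)$ is a union of $D$ sets $A_{i-1}^{va}(a)$ with $va \in E_{i-1}$.
They are pairwise disjoint by Lemma~\ref{lem:disjoint}, so $|A_i(v)| \ge D^i - 8(i-1)fD^{i-1}$.
By \eqref{eq:sizes}, trimming removes at most $8fD^{i-1}$ nodes.
The second inequality holds because $8if \le 4kf \le D/2$.
\end{proof}

\subsection{Proof Wrapup} \label{sec:wrapup}

Let $T_i$ be the maximum of $|A_i(u) \cap A_i(x)|$ over distinct nodes $u, x$.
We need one more lemma, whose proof is in Section~\ref{sec:overlap}.

\begin{lemma}[Dispersion Lemma] \label{lem:dispersion}
For $0 \le i \le r$, we have $T_i \le (20f)^i D^{i-1}$.
\end{lemma}

Now let $k = 2r+1$ be odd.
For each edge $e \in E_r$, fix an order $(u,v)$ of its endpoints, and define its \emph{rectangle}
\[ R_e = A_r^e(u) \times A_r^e(v) \subseteq V \times V. \]
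By Lemma~\ref{lem:count} and \eqref{eq:sizes}, we have $D^{k-1}/4 \le |R_e| \le D^{k-1}$.

\begin{claim} \label{clm:rect}
Let $e, g \in E_r$ with $g$ earlier than $e$.
If $R_e \cap R_g \ne \emptyset$, then $g \in F_e$ and $|R_e \cap R_g| \le T_r^2$.
\end{claim}
\begin{proof}
Let $(u,v)$ and $(x,y)$ be the ordered endpoints of $e$ and $g$, and let $(s,t) \in R_e \cap R_g$, so that $s,t \notin Z_r(e)$.
The edge $g$ and four $r$-descents, two to $s$ and two to $t$, form a walk
\[ u \leadsto s \leadsto x \to y \leadsto t \leadsto v \]
with $4r+1 = 2k-1$ steps.
By Lemma~\ref{lem:descent}, its edges are earlier than $e$, and the descents avoid $F_e$.
Lemma~\ref{lem:block}(a) then forces $g \in F_e$.

Since $t \in A_r^e(v) \cap A_r(y)$, Lemma~\ref{lem:disjoint} rules out $x = u$.
Symmetrically, $y \ne v$.
Hence $|R_e \cap R_g| \le |A_r(u) \cap A_r(x)| \cdot |A_r(v) \cap A_r(y)| \le T_r^2$.
\end{proof}

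\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:correct}, it remains to bound $|E(H)|$.
Let $m = |E_r|$, and let $c(s,t)$ be the number of edges $e \in E_r$ with $(s,t) \in R_e$.
By Cauchy--Schwarz, Claim~\ref{clm:rect}, and $|F_e| \le f$,
\[
\left(\frac{mD^{k-1}}{4}\right)^2
\le \Big(\sum_{s,t} c(s,t)\Big)^2
\le n^2 \sum_{s,t} c(s,t)^2
= n^2 \sum_{e,g \in E_r} |R_e \cap R_g|
\le n^2 m \left(D^{k-1} + 2fT_r^2\right).
\]
Lemma~\ref{lem:dispersion} gives $2fT_r^2 \le (20f)^k D^{k-3}$, and so
\[
m \le 16nD \left(\frac{n}{D^k} + \frac{(20f)^k\, n}{D^{k+2}}\right).
\]
Take $D = \big\lceil \max\{n^{1/k},\ 20\,n^{1/(k+2)} f^{k/(k+2)},\ 8kf\} \big\rceil$.
Both fractions are then at most $1$.
Thus $|E(H)| \le m + rnD \le (32+r)nD$, which is the stated bound.
\end{proof}

\section{Limiting Cluster Overlaps} \label{sec:overlap}

We first bound the overlap of two neighborhoods, and then induct on the level.

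\begin{lemma} \label{lem:codegree}
Any two distinct nodes $u, x$ have at most $4f$ common neighbors in $H$.
\end{lemma}
\begin{proof}
If there are any, let $e$ be the latest edge joining $u$ or $x$ to a common neighbor, say $e = ua$.
For each other common neighbor $b$, the walk $u, b, x, a$ has $3 \le k$ steps, all earlier than $e$.
By Lemma~\ref{lem:block}(b), two of them are in $F_e$, and at least one of those two is incident to $b$.
So all common neighbors, including $a$, lie in $S_e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dispersion}]
We have $T_0 = 0$, so by induction it suffices to show that, for $1 \le i \le r$,
\begin{equation} \label{eq:recursion}
T_i \le 4fD^{i-1} + 8fD \cdot T_{i-1} + 8fD^{i-1}.
\end{equation}
Let $u \ne x$.
For each $s \in A_i(u) \cap A_i(x)$, fix $i$-descents to $s$ from $u$ and from $x$, and join them into a walk with $2i$ steps,
\[ W_s\colon\quad u \to a \leadsto s \leadsto b \to x. \]
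Here $a \in N_i(u)$ and $b \in N_i(x)$ depend on $s$, and $s \in A_{i-1}^{ua}(a) \cap A_{i-1}^{xb}(b)$.
We sort the nodes $s$ into three types, one for each term of \eqref{eq:recursion}.

\begin{itemize}
\item (Type 1: $a = b$.)
By Lemma~\ref{lem:codegree} there are at most $4f$ choices of $a$.
Each accounts for at most $|A_{i-1}(a)| \le D^{i-1}$ nodes $s$.

\item (Type 2: $a \ne b$, and $b \in S_{ua}$ or $a \in S_{xb}$.)
There are at most $2 \cdot D \cdot 4f$ such pairs $(a,b)$.
Each accounts for at most $T_{i-1}$ nodes $s$.

\item (Type 3: $b \notin S_{ua}$ and $a \notin S_{xb}$.)
If this type occurs, let $e$ be the latest edge on any walk $W_s$ of this type, and fix an $s$ of this type whose walk contains $e$.
By Lemma~\ref{lem:descent}(a), $e$ is the first or last step of $W_s$, so by symmetry we may assume $e = ua$.
Let $P$ be the rest of $W_s$, read backwards:
\[ P\colon\quad x \to b \leadsto s \leadsto a. \]
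Then $P$ avoids $F_e \cup \{e\}$.
Its first step does so because $b \notin S_e$, and its two $(i-1)$-descents do so by Lemma~\ref{lem:descent}(b), because $s \notin Z_{i-1}(e)$.

Suppose that some node $t$ of type 3 lies outside $Z_i(e)$.
By Lemma~\ref{lem:descent}(b), $W_t$ also avoids $F_e \cup \{e\}$.
So $W_t$ followed by $P$ is a $u \leadsto a$ walk with $4i-1 \le 2k-1$ steps that avoids $F_e \cup \{e\}$.
By the choice of $e$, all of its edges are earlier than $e$, contradicting Lemma~\ref{lem:block}(a).
Hence there are at most $|Z_i(e)| \le 8fD^{i-1}$ nodes of type 3. \qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and therefore of Theorem~\ref{thm:bdn}.

\section{Extension to All \texorpdfstring{$k \ge 3$}{k >= 3}} \label{sec:all}

None of the lemmas above assumes that $k$ is odd, so only the rectangles need adjusting.
Let $p = k-1-r \in \{r-1, r\}$.
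For $e \in E_r \subseteq E_p$ with ordered endpoints $(u,v)$, set
\[ R_e = A_p^e(u) \times A_r^e(v). \]
Lemma~\ref{lem:count} still gives $|R_e| \ge D^{k-1}/4$.
In the first paragraph of the proof of Claim~\ref{clm:rect}, we now have $s \notin Z_p(e)$, and the two descents to $s$ are $p$-descents.
The walk has $2p+1+2r = 2k-1$ steps as before, so
\begin{equation} \label{eq:meet}
\text{if $g$ is earlier than $e$ and $R_e \cap R_g \ne \emptyset$, then $g \in F_e$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Consider the edges whose rectangles contain a given pair $(s,t)$, and let $e$ be the latest.
By \eqref{eq:meet} all the others are in $F_e$, so there are at most $f+1$ in total.
Hence $|E_r| \cdot D^{k-1}/4 \le (f+1)n^2$.
With $D = \lceil \max\{(fn)^{1/k}, 8kf\} \rceil$, we get $|E(H)| \le (8+r)nD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
Take $D = \lceil \max\{n^{1/k}, 56kf^2\} \rceil$.
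In Definition~\ref{def:cluster}, trim away clusters of the same level as well:
\[
A_i^e(v) = A_i(v) \setminus \Big( Z_i(e) \cup \bigcup_{x \in S_e \setminus \{v\}} A_i(x) \Big).
\]
The proofs of \eqref{eq:sizes}, \eqref{eq:recursion}, \eqref{eq:meet}, and Lemmas~\ref{lem:descent} and~\ref{lem:disjoint} remain valid, since all they use about trimming is that $A_i^e(v) \subseteq A_i(v) \setminus Z_i(e)$.
We also gain a new property:
\begin{equation} \label{eq:strong}
\text{if $x \in S_e$ and $A_i^e(v) \cap A_i(x) \ne \emptyset$, then $x = v$.}
\end{equation}
By \eqref{eq:strong}, type 2 no longer occurs in the proof of \eqref{eq:recursion}, and so $T_i \le 12fD^{i-1}$.
Trimming therefore removes nothing at level $0$, and at most $8fD^{i-1} + 4fT_i \le 56f^2D^{i-1}$ nodes at level $i \ge 1$.
The induction in Lemma~\ref{lem:count} now gives $|A_i^e(v)| \ge D^i - 56if^2D^{i-1} \ge D^i/2$ for each endpoint $v$ of an edge $e \in E_i$.
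So we again have $|R_e| \ge D^{k-1}/4$.

Finally, the rectangles are pairwise disjoint.
Indeed, suppose that $R_e$ meets $R_g$ for an earlier edge $g$, and let $(u,v)$ and $(x,y)$ be the ordered endpoints of $e$ and $g$.
Then $x, y \in S_e$ by \eqref{eq:meet}, so $(x,y) = (u,v)$ by \eqref{eq:strong}, a contradiction.
Hence $|E_r| \cdot D^{k-1}/4 \le n^2$, and $|E(H)| \le (4+r)nD$.
\end{proof}

\end{document}
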